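\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Zb}{\breve{\Z}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sp}{\mathrm{Sp}_{2g}}
\newcommand{\ph}{\varphi}

\begin{document}
\title{Vanishing and periodicity modulo prime powers of the Taylor coefficients of Siegel modular forms at CM points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Scherer showed that Romik's Taylor coefficients of the theta constant $\theta_3$ are eventually periodic modulo $5$ and eventually zero modulo primes $p\equiv3\pmod 4$. We extend this alternative to every nonzero Siegel modular form of positive integral or half-integral weight, at every CM point, for all odd primes not dividing the level or the discriminant. The coefficients tend to zero $p$-adically exactly when the reduction of the CM abelian variety has $p$-rank zero. The exact lower growth rate of their valuations is then $2/((p-1)(p^L+1))$, where $L$ is the nilpotency index of the Hasse--Witt operator.
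\end{abstract}

\section{Introduction}
\subsection{The coefficients $c(M)$ and the main result}

Let $\theta(\tau)=\sum_{n\in\Z}e^{\pi in^2\tau}$. The Romik sequence $1,1,-1,51,849,-26199,\dots$ is defined in \cite{Romik} by
\begin{equation}\label{eq:romik}
\frac{1}{\sqrt{1+z}}\,\theta\Big(i\,\frac{1-z}{1+z}\Big)=\theta(i)\sum_{n\ge0}d(n)\Big(\frac{\Gamma(1/4)^8}{128\pi^4}\Big)^{n}\frac{z^{2n}}{(2n)!}.
\end{equation}
Scherer \cite[Theorem 1]{Scherer} proved that $d(n)$ is odd, that $d(n)\equiv(-1)^{n+1}\pmod 5$ for $n\ge1$, and that a prime $p\equiv3\pmod4$ divides $d(n)$ once $n>(p^2-1)/2$. Our aim is to extend the last two statements from one function at one point to all Siegel modular forms at all CM points, and to find the exact rate of vanishing in every case.

Fix embeddings of $\Qb$ in $\C$ and $\C_p$, and let $v$ be the valuation with $v(p)=1$. A \emph{modular form} of genus $g$, weight $k\in\frac12\Z$ and level $N\ge3$ will mean a holomorphic function on the Siegel half-space $\mathbb H_g$ whose square is a Siegel modular form of weight $2k$ for $\Gamma(N)$. For example, $\theta$ has weight $\frac12$ and level $4$.

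For $\tau\in\mathbb H_g$ put $A=\C^g/(\Z^g+\tau\Z^g)$. We call $\tau$ a \emph{CM point} if $\mathrm{End}(A)\otimes\Q$ contains a commutative semisimple algebra $K$ of dimension $2g$ that is stable under the Rosati involution. We fix $K$ and write $\OO=K\cap\mathrm{End}(A)$. Over a suitable number field, $A$ has good reduction $\bar A$ at $v$ \cite{ST}. The normalized Taylor coefficients $c(M)$ at $\tau$ are specified in Definition \ref{def} below.

\begin{theorem}\label{main}
Let $f\neq0$ be a modular form of genus $g$, weight $k>0$ and level $N$, whose Fourier coefficients are algebraic and $v$-integral. Let $\tau$ be a CM point, and suppose that $p\nmid 2N\operatorname{disc}(\OO)$. Then the $c(M)$ are $v$-integral, and:
\begin{itemize}
\item[(i)] modulo every power of $p$, $c(M)$ is eventually periodic in each entry of $M$;
\item[(ii)] $v(c(M))\to\infty$ as $|M|\to\infty$ if and only if $\bar A$ has $p$-rank zero;
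\item[(iii)] if $\bar A$ has $p$-rank zero and $L$ is the nilpotency index of Frobenius on $H^1(\bar A,\OO_{\bar A})$, then
\[
\liminf_{|M|\to\infty}\frac{v(c(M))}{|M|}=\frac{2}{(p-1)(p^L+1)}.
\]
\end{itemize}
\end{theorem}

Thus neither the alternative nor the rate depends on $f$. The hypotheses of Theorem \ref{main} remain in force throughout the paper.

Let $\Sigma$ be the set of the $2g$ homomorphisms $K\to\Qb$. Let $\Phi\subset\Sigma$ be the CM type, that is, the set of characters occurring in the holomorphic differentials, so that $\Sigma=\Phi\sqcup\bar\Phi$. Since $p\nmid\operatorname{disc}(\OO)$, the invariant differentials on the smooth model of $A$ at $v$ have a basis of eigenvectors $dz_\sigma$, $\sigma\in\Phi$. Write $u=\Omega z$, where $u$ is the standard coordinate on $\C^g$.

\begin{definition}\label{def}
Let $W=(W_{\sigma\rho})_{\sigma,\rho\in\Phi}$ be a small symmetric matrix, and put $U=\Omega W\Omega^{t}$ and $Y=\operatorname{Im}\tau$. Define
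\[
\tilde f(W)=\frac{\det(2\pi i\Omega)^k}{\det(1-\pi UY^{-1})^{k}}\,f\big(\tau+2\pi i(1-\pi UY^{-1})^{-1}U\big)=\sum_M c(M)\frac{W^M}{M!}.
\]
Here $M=(M_{\sigma\rho})$ runs over families of nonnegative integers indexed by unordered pairs from $\Phi$, with $\sigma=\rho$ allowed, and $|M|$ is the sum of its entries.
\end{definition}

For $g=1$ this is the usual expansion in the disk, up to a scaling of the variable. The $c(M)$ are algebraic, and the choices made change them only by $v$-adic units.

\subsection{Earlier work on Taylor coefficients of modular forms}

After Scherer's paper, periodicity of $d(n)$ for $p\equiv1\pmod4$ was treated by Guerzhoy, Mertens and Rolen \cite{GMR} and by Wakhare \cite{Wakhare}. The strongest results on $d(n)$ that we know of in the literature are those of Krattenthaler and M\"uller \cite{KM}. They give explicit periods modulo powers of $2$ and of primes $p\equiv1\pmod 4$. For $p\equiv3\pmod4$ and $e\ge2$ they prove that $p^e\mid d(n)$ when $n\ge\lceil(e-1)p^2/2\rceil$, and they report data suggesting room for a factor of about $2$. For elliptic modular forms of integral weight, Larson and Smith \cite{LS} prove a bound of the same size at nonsplit primes, and Datskovsky and Guerzhoy \cite{DG} study split primes.

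In higher dimension, Bannai and Kobayashi \cite{BK} prove algebraicity and, at ordinary primes, integrality for expansions of CM theta functions. With Yasuda \cite{BKY}, they found the radius of convergence of the sigma function of a supersingular elliptic curve. Those expansions are along the abelian variety, whereas ours are along the moduli space and concern arbitrary forms.

We use the $p$-adic period map of Gross and Hopkins \cite{GH} and Rapoport and Zink \cite{RZ}, computed by Dwork's Frobenius iteration in the coordinates of Faltings \cite{Faltings}. In genus one, our lower bound reflects the known invertibility of the Gross--Hopkins map on the disk of radius $p^{-1/(p+1)}$. Our periodicity argument adapts the classical use of Serre--Tate coordinates at ordinary points \cite{Katz}. The main new points are the exact rates in genus $g\ge2$ and the fact that no nonzero form exceeds them.

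\subsection{An auxiliary polytope and a precise form of the theorem}

Every $\sigma\in\Sigma$ maps $\OO$ into the Witt ring $\Zb$ of $\Fb$. Hence the Frobenius $\ph$ of $\Zb$ permutes $\Sigma$, commuting with $\sigma\mapsto\bar\sigma$. Call $\sigma\in\Phi$ \emph{ordinary} if its whole orbit lies in $\Phi$, and call a pair ordinary if both its members are. Let $\Phi'$ be the set of non-ordinary elements of $\Phi$. For $\sigma\in\Phi'$ put
\[
L_\sigma=\min\{j\ge1:\ph^j\sigma\notin\Phi\},\qquad \sigma^*=\overline{\ph^{L_\sigma}\sigma}\in\Phi'.
\]
Let $\PP$ be the set of $y\in\mathbb R_{\ge0}^{\Phi}$ such that $y_\sigma=0$ for ordinary $\sigma$ and
\begin{equation}\label{eq:facet}
p^{L_\sigma}y_\sigma+y_{\sigma^*}\le1\qquad(\sigma\in\Phi').
\end{equation}
Put $\langle y,M\rangle=\sum M_{\sigma\rho}(y_\sigma+y_\rho)$, summed over unordered pairs. Let $s(M)$ be the sum of the base-$p$ digits of the entries of $M$ at non-ordinary pairs. Let $1_\kappa$ be the multi-index with a single $1$ at the pair $\kappa$.

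\begin{theorem}\label{precise}
\begin{itemize}
\item[(a)] Let $\kappa$ be an ordinary pair, let $\ph^r\kappa=\kappa$ with $r\ge1$, and put $Q=p^r$. There is a unit $\varepsilon\in\C_p$, independent of $f$, such that
\[
c\big(M+(Q-1)p^{e-1}1_\kappa\big)\equiv\varepsilon^{p^{e-1}}c(M)\pmod{p^e}\qquad\text{whenever }M_\kappa\ge e\ge1.
\]
For some $M$, the sequence $c(M+n1_\kappa)$ does not tend to $0$ in $\C_p$.
\item[(b)] For all $y\in\PP$ and all $M$,
\begin{equation}\label{eq:bound}
(p-1)\,v(c(M))\ge\langle y,M\rangle-s(M).
\end{equation}
\item[(c)] If $y\in\PP$ is rational and one of the inequalities \eqref{eq:facet} is an equality, then the difference of the two sides of \eqref{eq:bound} takes the same finite value for infinitely many $M$. Moreover, a vector $y\in\mathbb R^\Phi_{\ge0}$ satisfies
\[
(p-1)\,v(c(M))\ge\langle y,M\rangle-o(|M|)
\]
if and only if $y\in\PP$.
\end{itemize}
\end{theorem}

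The simplest case contains parts (ii) and (iii) of Scherer's theorem and supplies the factor $2$ mentioned above. Write $s_p$ for the base-$p$ digit sum.

\begin{corollary}\label{cor}
If $p\equiv3\pmod4$, then
\[
v(d(n))\ge\frac{4n}{p^2-1}-\frac{s_p(2n)}{p-1}
\]
for all $n$, with equality for infinitely many $n$. If $p\equiv1\pmod4$ and $2n\ge e\ge1$, then
\[
d\big(n+\tfrac{p-1}{2}p^{e-1}\big)\equiv d\big(\tfrac{p+1}2\big)^{p^{e-1}}d(n)\pmod{p^e}.
\]
\end{corollary}

\subsection{Structure of the paper}
Section \ref{sec:formula} expresses $\tilde f$ through an infinite product of unipotent matrices. Sections \ref{sec:ord}, \ref{sec:bound} and \ref{sec:sharp} use this product to prove parts (a), (b) and (c) of Theorem \ref{precise}. Theorem \ref{main} and Corollary \ref{cor} are deduced in Section \ref{sec:end}.

\section{A $p$-adic formula for $\tilde f$}\label{sec:formula}

Let $\mathfrak A$ be the component containing $\tau$ of the moduli scheme of principally polarized abelian varieties with level $N$ structure. It is smooth at $v$. By the $q$-expansion principle \cite[Ch.~V]{FC}, $f^2\cdot(\bigwedge_j2\pi i\,du_j)^{\otimes2k}$ is a $v$-integral algebraic section of the $2k$-th power of the Hodge line bundle on $\mathfrak A$. We denote this section by $f^2$ as well.

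The de Rham cohomology $H^1_{\rm dR}$ of the smooth model of $A$ is the direct sum of its eigenlines, and the polarization pairs the $\sigma$-line perfectly with the $\bar\sigma$-line. For $\sigma\in\Phi$ let $\omega_\sigma=dz_\sigma$, and let $\eta_\sigma$ be the dual generator of the $\bar\sigma$-line. Extend these classes near $\tau$ as horizontal sections of the Gauss--Manin connection.

\begin{lemma}\label{lem:complex}
At $\tau'=\tau+2\pi i(1-\pi UY^{-1})^{-1}U$, the Hodge filtration has the basis $\omega_\sigma-\sum_\rho W_{\sigma\rho}\eta_\rho$, $\sigma\in\Phi$. In the trivialization given by this basis, $f^2$ equals $\tilde f(W)^2$.
\end{lemma}
\begin{proof}
Represent a class by its row of periods, so that $du=(1,\tau')$ at $\tau'$. With a suitable choice of sign, the algebraic pairing of the rows $(a,b)$ and $(a',b')$ is $(ba'^{\,t}-ab'^{\,t})/2\pi i$. The $\eta_\sigma$ span $H^{0,1}(A)$, so
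\[
\omega=\Omega^{-1}(1,\tau),\qquad \eta=\pi\Omega^tY^{-1}(1,\bar\tau).
\]
It follows that $\omega-W\eta=\Omega^{-1}(1-\pi UY^{-1})(1,\tau')$, which gives both claims.
\end{proof}

On the formal neighborhood of $\tau$, horizontal sections are defined algebraically. Hence the $c(M)$ are algebraic, and we may compute them $p$-adically. From now on $R$ is the valuation ring of a finite extension of $\Zb[1/p]$, which we enlarge when necessary.

Let $H=H^1_{\rm cris}(\bar A/\Zb)$, with Frobenius $F$. Choose an eigenbasis $(e_\sigma)_{\sigma\in\Sigma}$ in which $e_{\bar\sigma}$ is dual to $e_\sigma$ for $\sigma\in\Phi$, and let $\mathrm{Fil}$ be the span of the $e_\sigma$ with $\sigma\in\Phi$. Over a square-zero thickening, the Hodge filtration has exactly one $\OO$-stable lift. By Grothendieck--Messing theory, $\bar A$ with its $\OO$-action therefore deforms uniquely. So $A$ comes from the lift of $\bar A$ to $\Zb$ with Hodge filtration $\mathrm{Fil}$.

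The semilinear map $F$ commutes with $\OO$, and $p^{-1}F(\mathrm{Fil})+F(H)=H$. Thus
\begin{equation}\label{eq:F}
Fe_\sigma=\text{unit}\cdot p\,e_{\ph\sigma},\qquad Fe_{\bar\sigma}=\text{unit}\cdot e_{\ph\bar\sigma}\qquad(\sigma\in\Phi).
\end{equation}
For $r\ge1$ the map $a\mapsto\ph^r(a)/a$ is onto $\Zb^\times$. We may therefore take the first unit to be $1$ for ordinary $\sigma$, and then so is the second, by duality.

Replacing $(\omega_\sigma,\eta_\sigma)$ by $(e_\sigma,e_{\bar\sigma})$ multiplies $\tilde f$ and each $W_{\sigma\rho}$ by a unit. In Theorem \ref{precise} this affects only $\varepsilon$. We make this replacement in Sections \ref{sec:formula}--\ref{sec:sharp}, and will prove (a) with $\varepsilon=1$.

Let $T=(T_{\sigma\rho})$ be a symmetric matrix of variables, and extend $\ph$ by $T_{\sigma\rho}\mapsto T_{\sigma\rho}^p$. Define $X_0e_\sigma=\sum_{\rho\in\Phi}T_{\sigma\rho}e_{\bar\rho}$ and $X_0e_{\bar\sigma}=0$ for $\sigma\in\Phi$.

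\begin{theorem}[{Faltings \cite[\S7]{Faltings}; see also \cite[\S1.5]{Kisin}}]\label{thm:faltings}
The universal deformation of the principally polarized variety $\bar A$ can be parametrized by $\Zb[[T]]$ in such a way that $T=0$ is the above lift, and its $H^1_{\rm dR}$ is $H\otimes\Zb[[T]]$ with constant pairing and Hodge filtration and with Frobenius $(1+X_0)\circ(F\otimes\ph)$. This Frobenius is horizontal for the Gauss--Manin connection.
\end{theorem}

Let $b$ be the matrix of $F$, and put $X_{j+1}=b\,\ph(X_j)b^{-1}$. Then $X_j^2=0$. Let $n_j(\sigma)$ be the number of terms of $\sigma,\ph\sigma,\dots,\ph^{j-1}\sigma$ in $\Phi$ minus the number outside $\Phi$. By \eqref{eq:F}, for $\sigma\in\Phi$ we have
\begin{equation}\label{eq:X}
X_je_{\ph^j\sigma}=\sum_{\rho\in\Phi}\text{unit}\cdot p^{-(n_j(\sigma)+n_j(\rho))/2}\,T_{\sigma\rho}^{p^j}\,e_{\ph^j\bar\rho},\qquad X_je_{\ph^j\bar\sigma}=0,
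\end{equation}
where the unit is $1$ for ordinary pairs. The product
\[
G(T)=(1+X_0)(1+X_1)(1+X_2)\cdots
\]
converges formally, and also on the open unit polydisk. Define matrices $J(T)=1+\cdots$ and $W(T)=T+\cdots$, where the dots denote terms of higher degree, by
\begin{equation}\label{eq:JW}
G^{-1}e_\sigma=\sum_{\rho\in\Phi}J_{\sigma\rho}\Big(e_\rho-\sum_{\nu\in\Phi}W_{\rho\nu}e_{\bar\nu}\Big)\qquad(\sigma\in\Phi).
\end{equation}
Put $\Delta=\det J$. For $h\in R[[T]]$, let $h^\sharp$ be the power series in $W$ such that
\[
h^\sharp(W(T))=h(T)\,\Delta(T)^k.
\]
We call a series $\sum a_MW^M/M!$ \emph{Hurwitz integral} if all $a_M$ lie in $R$.

\begin{theorem}\label{thm:formula}
We have $\tilde f=f_0^\sharp$ for some nonzero $f_0\in R[[T]]$. For every $h\in R[[T]]$, the series $h^\sharp$ is Hurwitz integral. In particular $v(c(M))\ge0$.
\end{theorem}
\begin{proof}
Let $G_1$ be the matrix with $G_1(0)=1$ that takes $H$ to the horizontal sections. Frobenius preserves horizontal sections, so $G_1=(1+X_0)\,b\,\ph(G_1)b^{-1}$. Iterating gives $G_1=G$.

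In the basis $(e_\sigma)_{\sigma\in\Phi}$, the section $f^2$ is an element of $R[[T]]$. Its divisor on the generic fiber of $\mathfrak A$ is twice a divisor, because $f$ is holomorphic. The local rings of $\mathfrak A$ are factorial, so this element is a constant times a unit times a square. Units of $R[[T]]$ are squares, as $p$ is odd. After enlarging $R$, the element is therefore $f_0^2$ with $f_0\in R[[T]]$. Lemma \ref{lem:complex} and \eqref{eq:JW} now give $\tilde f=\pm f_0^\sharp$, and we absorb the sign.

Hurwitz integral series form a ring that is closed under formal limits, substitution, and inversion of substitutions tangent to the identity. The entries of $X_j$ are Hurwitz integral in $T$, since $v((p^j)!)\ge j$. Hence so are $G^{-1}$, $J^{\pm1}$, $W(T)$ and $\Delta^k=\sum\binom kn(\Delta-1)^n$. The second claim follows.
\end{proof}

\section{The behavior of $c(M)$ in the ordinary directions}\label{sec:ord}
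\subsection{Periodicity}

Write $T=(T',T'')$, where $T'$ consists of the $m$ variables at ordinary pairs, and split $X_j=X_j'+X_j''$ accordingly. Let $H_0$ be the span of the $e_{\bar\sigma}$ with $\sigma$ ordinary. By \eqref{eq:X}, both $X'_j$ and $X''_j$ kill $H_0$ and have image in $H_0^\perp$. In addition, $X_j'$ kills $H_0^\perp$ and has image in $H_0$. So the product of $X_j'$ with any $X_l'$ or $X_l''$ is zero in either order. Therefore
\[
G(T)=\Big(1+\sum_jX_j'\Big)G(0,T''),
\]
and the two factors commute. The entries of $\sum_jX_j'$ are the series
\[
\lambda_\kappa=\sum_{j\ge0}p^{-j}\,T_{\ph^{-j}\kappa}^{p^j}\qquad(\kappa\text{ ordinary}).
\]
By \eqref{eq:JW}, $W_\kappa-\lambda_\kappa$ depends only on $T''$, and so do $J$ and the entries of $W$ at non-ordinary pairs. Hence $D_\kappa=\partial/\partial W_\kappa$ equals $\partial/\partial\lambda_\kappa$ in the coordinates $(\lambda,T'')$, and it kills $\Delta$.

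Let $\xi=(\xi_\kappa)$ be a family of Teichm\"uller elements with $\xi_{\ph\kappa}=\xi_\kappa^p$. With $E$ the Artin--Hasse exponential,
\[
\exp\Big(\sum_\kappa\xi_\kappa\lambda_\kappa\Big)=\prod_\kappa E(\xi_\kappa T_\kappa)\in\Zb[[T']].
\]
The reductions of such families form an $\mathbb F_p$-structure on $\Fb^{\,m}$. Choose $\xi^{(1)},\dots,\xi^{(m)}$ reducing to a basis, and let $q_1,\dots,q_m$ be the resulting exponentials. Then
\[
R[[T]]=R[[q_1-1,\dots,q_m-1,T'']],\qquad D_\kappa=\sum_l\xi_\kappa^{(l)}q_l\frac{\partial}{\partial q_l}.
\]
In particular,
\begin{equation}\label{eq:D}
D_\kappa R[[T]]\subset R[[T]],\qquad D_\kappa(h^\sharp)=(D_\kappa h)^\sharp.
\end{equation}

Write $D=D_\kappa$. Modulo $p$, the operator $D^Q-D$ is a derivation that kills the $q_l$ and $T''$. So it maps $R[[T]]$ into $pR[[T]]$. In $\Z[Z]$ we have $(1+Z)^{p^{e-1}}-1\in(p,Z)^e$. Taking $Z=D^{Q-1}-1$ gives
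\begin{equation}\label{eq:per}
D^e\big(D^{(Q-1)p^{e-1}}-1\big)R[[T]]\subset p^eR[[T]].
\end{equation}
Together with \eqref{eq:D} and Theorem \ref{thm:formula}, this is the congruence in Theorem \ref{precise}(a).

\subsection{Proof of the nonvanishing in Theorem \ref{precise}(a)}

Suppose that $c(M+n1_\kappa)\to0$ for every $M$. We will show that $f^2$ is then invariant under too large a group.

By \eqref{eq:per}, the operators $D^{(Q-1)p^n}$ converge uniformly to a continuous operator $\Pi$ on $R[[T]]$. Our assumption gives $(\Pi f_0)^\sharp=0$, so $\Pi f_0=0$. The operator $\Pi$ kills the monomial $q^a$ if $\sum_la_l\xi_\kappa^{(l)}\equiv0\pmod p$, and fixes it otherwise. This congruence defines a proper subgroup of $(\Z/p)^m$. Choose $\zeta\ne1$ in $\mu_p^m$ with $\zeta^a=1$ on that subgroup. By continuity, the image of $1-\Pi$ is invariant under $q\mapsto\zeta q$, and so $f_0$ is invariant. The matrix $G$ is invariant too, because each $\lambda_\kappa$ is a linear combination of the $\log q_l$.

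There are only countably many proper subvarieties of $\mathfrak A_{\Qb}$. By Baire's theorem we can choose a point $t$, with coordinates in the maximal ideal of $R$, that lies on none of them. Let $t'\ne t$ be its translate by $\zeta$, and let $A_t$, $A_{t'}$ be the corresponding lifts of $\bar A$.

The crystalline identification of $H\otimes R[1/p]$ with $H^1_{\rm dR}(A_t)[1/p]$ is $G(t)$, and $G(t)=G(t')$. So the two lifts induce the same filtration on $H\otimes R[1/p]$. Two lifts have this property exactly when the identity of $\bar A$ lifts to a quasi-isogeny $\psi:A_t\to A_{t'}$ whose denominator is a power of $p$ (\cite[Prop.~5.37]{RZ} and the Serre--Tate theorem). This $\psi$ respects the polarizations, and it is not an isomorphism since $t\ne t'$. Also $\psi^*e_\sigma=e_\sigma$. As $f_0(t)=f_0(t')$, the map $\psi^*$ takes the value of $f^2$ at $t'$ to its value at $t$.

Now embed a field of definition in $\C$ over $\Qb$. We obtain a point $\tau_1\in\mathbb H_g$ representing $t$, and a matrix $\gamma\in\Sp(\Z[1/p])\setminus\Sp(\Z)$, such that $(f^2|_{2k}\gamma)(\tau_1)=f^2(\tau_1)$. The form $f^2|_{2k}\gamma-f^2$ is defined over $\Qb$ at some level, and $\tau_1$ is generic. Hence $f^2|_{2k}\gamma=f^2$.

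The stabilizer of $f^2$ in $\Sp(\mathbb R)$ is closed, and its Lie algebra is normalized by the Zariski dense group $\Gamma(N)$. It is therefore discrete or all of $\Sp(\mathbb R)$. The second case is impossible: $f^2$ would be constant by translation invariance, and then zero because $k>0$. So the stabilizer is discrete, and it contains the lattice $\Gamma(N)$ with finite index.

It follows that $\Gamma(N)$ and $\gamma$ generate a bounded subgroup of $\Sp(\Q_p)$. Since $p\nmid N$, its closure contains the maximal compact subgroup $\Sp(\Z_p)$. Thus $\gamma\in\Sp(\Z_p)$, a contradiction. \qed

\section{Proof of Theorem \ref{precise}(b)}\label{sec:bound}

The idea is to rescale the variables and the basis so that every factor of $G$ becomes integral. Put
\[
x(t)=\frac{1-2t}{2(p-1)},\qquad\text{so that}\qquad x(t)+x(t')=\frac{1-t-t'}{p-1}.
\]
For $y\in\PP$ and $\sigma\in\Phi$ define
\begin{gather*}
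\hat y_\sigma=\max\{p^ay_{\ph^{-a}\sigma}: a\ge0\text{ and }\sigma,\ph^{-1}\sigma,\dots,\ph^{-a}\sigma\in\Phi\},\\
a_j(\sigma)=p^jx(\hat y_\sigma)-\tfrac12n_j(\sigma).
\end{gather*}

\begin{lemma}\label{lem:weights}
We have $\hat y\in\PP$ and $\hat y\ge y$, and $\hat y_{\sigma^*}=y_{\sigma^*}$ for $\sigma\in\Phi'$. Furthermore,
\[
a_0(\sigma)=x(\hat y_\sigma)>0,\qquad a_1(\sigma)=x(p\hat y_\sigma),\qquad a_j(\sigma)\ge3x(0)\quad(j\ge2).
\]
\end{lemma}
\begin{proof}
Clearly $\hat y\ge y$, and $\hat y_\sigma=0$ for ordinary $\sigma$. Let $\sigma\in\Phi'$. Since $\ph^{-1}\sigma^*\notin\Phi$, we have $\hat y_{\sigma^*}=y_{\sigma^*}$. If the maximum defining $\hat y_\sigma$ is attained at $\rho=\ph^{-a}\sigma$, then $p^{L_\sigma}\hat y_\sigma=p^{L_\rho}y_\rho$ and $\rho^*=\sigma^*$. Hence $\hat y\in\PP$. In particular $\hat y_\sigma\le1/p$, so $a_0>0$. The formula for $a_1$ holds because $n_1=1$.

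Let $j\ge2$. If $\ph\sigma\in\Phi$, then $\hat y_\sigma\le p^{-2}$ and $n_j(\sigma)\le j$. Otherwise $\hat y_\sigma\le p^{-1}$ and $n_j(\sigma)\le j-2$. In these two cases $2(p-1)a_j(\sigma)$ is at least
\[
p^{j-2}(p^2-2)-(p-1)j\qquad\text{and}\qquad p^{j-1}(p-2)-(p-1)(j-2),
\]
respectively. Both expressions increase with $j$, and at $j=2$ both equal $p^2-2p\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{precise}(b)]
The vertices of $\PP$ are rational, so we may assume that $y$ is rational. For $\sigma\in\Phi$ choose $t_\sigma\in R$ of valuation $x(\hat y_\sigma)$, and put $t_{\bar\sigma}=t_\sigma^{-1}$. Pass to the basis and variables
\begin{equation}\label{eq:rescale}
t_\sigma^{-1}e_\sigma\ \ (\sigma\in\Sigma),\qquad \mathsf T_{\sigma\rho}=\frac{T_{\sigma\rho}}{t_\sigma t_\rho},\qquad \mathsf W_{\sigma\rho}=\frac{W_{\sigma\rho}}{t_\sigma t_\rho}.
\end{equation}
Equation \eqref{eq:JW} keeps its form, and $\Delta$ is unchanged. By \eqref{eq:X}, the coefficient of $\mathsf T_{\sigma\rho}^{p^j}$ in $X_j$ now has valuation
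\[
\big(a_j(\sigma)-v(t_{\ph^j\sigma})\big)+\big(a_j(\rho)-v(t_{\ph^j\rho})\big).
\]
Each bracket is nonnegative. For $j=0$ it is zero. For $j\ge2$ we use Lemma \ref{lem:weights} and $|v(t_\sigma)|\le x(0)$. For $j=1$, the first bracket is
\[
\frac{\hat y_{\ph\sigma}-p\hat y_\sigma}{p-1}\quad\text{if }\ph\sigma\in\Phi,\qquad\quad \frac{1-p\hat y_\sigma-\hat y_{\sigma^*}}{p-1}\quad\text{if }\ph\sigma\notin\Phi,
\]
and these are nonnegative by the definition of $\hat y$ and by $\hat y\in\PP$.

Thus $G^{-1}$, $J^{\pm1}$, $\Delta^k$ and $\mathsf W=\mathsf T+\cdots$ have entries in $R[[\mathsf T]]$. Consequently $R[[\mathsf T]]=R[[\mathsf W]]$, and $h^\sharp\in R[[\mathsf W]]$ for all $h\in R[[T]]$. Writing $h^\sharp=\sum c_h(M)W^M/M!$, we obtain
\[
v(c_h(M))\ge v(M!)-\frac{|M|-\langle\hat y,M\rangle}{p-1}.
\]
If $M$ vanishes at the ordinary pairs, Legendre's formula $(p-1)v(n!)=n-s_p(n)$ and $\hat y\ge y$ turn this into \eqref{eq:bound} for $c_h$. For general $M$, apply this case to $h=\prod_\kappa D_\kappa^{M_\kappa}f_0$, the product being over ordinary pairs, and use \eqref{eq:D}.
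\end{proof}

\section{Sharpness for every modular form}\label{sec:sharp}

We will show that on the boundary of $\PP$ the reduction of $\tilde f$ cannot be a polynomial. The reason is that the reduced period map has a pole, along which the factor $\Delta^k$ forces $\tilde f$ to vanish.

\subsection{Reduction to diagonal matrices}

For $\sigma\in\Phi'$ write $T_\sigma=T_{\sigma\sigma}$ and $W_\sigma=W_{\sigma\sigma}$. Call all other variables \emph{normal}, and let $\mathfrak a$ be the ideal generated by the normal $T$'s. Modulo $\mathfrak a$, each $X_j$ preserves the planes $H_\sigma$ spanned by $e_\sigma,e_{\bar\sigma}$. So $J$ and $W$ are diagonal modulo $\mathfrak a$. We regard their diagonal entries $J_\sigma$, $W_\sigma$ as series in $(T_\rho)_{\rho\in\Phi'}$.

\begin{lemma}\label{lem:diag}
There is a monomial $W^{M_0}$ in the normal variables whose coefficient $\tilde f_1$ in $\tilde f$ satisfies
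\begin{equation}\label{eq:diag}
\tilde f_1\big((W_\sigma)_{\sigma\in\Phi'}\big)=f_1\big((T_\sigma)_{\sigma\in\Phi'}\big)\prod_{\sigma\in\Phi'}J_\sigma^{k_\sigma},
\end{equation}
where $f_1$ is a nonzero power series over $R$ and $k_\sigma\in k+\Z_{\ge0}$.
\end{lemma}
\begin{proof}
For $j\ge1$, the normal variables enter $X_j$ only through $p$-th powers. Modulo $\mathfrak a^2$, the product $\cdots(1-X_2)(1-X_1)$ therefore acts by
\[
e_\sigma\mapsto\alpha_\sigma e_\sigma+\beta_\sigma e_{\bar\sigma},\qquad e_{\bar\sigma}\mapsto\gamma_\sigma e_\sigma+\delta_\sigma e_{\bar\sigma},\qquad\alpha_\sigma\delta_\sigma-\beta_\sigma\gamma_\sigma=1.
\]
The coefficients involve no normal variables, and the map is the identity for ordinary $\sigma$. Regard $\alpha,\beta,\gamma,\delta$ as diagonal matrices. Then \eqref{eq:JW} reads $J\equiv\alpha-T\gamma$ and $JW\equiv T\delta-\beta$.

Let $T^0$, $J^0$, $W^0$ be obtained by setting the normal variables to zero. Since $\delta+\gamma W^0=(J^0)^{-1}$, we get $J(W-W^0)\equiv(T-T^0)(J^0)^{-1}$. For each normal pair this says
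\[
W_{\sigma\rho}\equiv\frac{T_{\sigma\rho}}{J_\sigma J_\rho}\pmod{\mathfrak a^2},
\]
where $J_\sigma=1$ for ordinary $\sigma$. Let $T^{M_0}$ be a normal monomial of least degree occurring in $f_0$, and let $f_1$ be its coefficient. Comparing the terms of least degree in $\tilde f=f_0\Delta^k$ gives \eqref{eq:diag}.
\end{proof}

\subsection{Proof of Theorem \ref{precise}(c)}

Let $y\in\PP$ be rational, with equality in \eqref{eq:facet} for $\sigma=\nu$. We work modulo $\mathfrak a$, and indices run over $\Phi'$.

By \eqref{eq:X}, $X_j$ has a single nonzero entry on $H_\sigma$. It is a unit times $p^{-n_j(\rho)}T_\rho^{p^j}$, where $\rho\in\Phi'$ is determined by $\ph^j\rho\in\{\sigma,\bar\sigma\}$. For $j=1$ write this entry as $\epsilon_\rho T_\rho^p/p$. Introduce new coordinates
\[
S_\sigma=\begin{cases}T_\sigma+\epsilon_\rho T_\rho^p/p&\text{if }\ph\rho=\sigma,\\ T_\sigma&\text{if }\ph\rho=\bar\sigma.\end{cases}
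\]
No orbit of $\ph$ lies inside $\Phi'$, so this change is triangular, and the $T_\sigma$ are polynomials in the $S_\sigma$.

This time choose $t_\sigma$ of valuation $x(y_\sigma)$. Rescale the basis and $W$ as in \eqref{eq:rescale}, and put $\mathsf S_\sigma=S_\sigma/t_\sigma^2$. For a polynomial in $\mathsf S$, let $v$ denote the least valuation of a coefficient. We claim that
\begin{equation}\label{eq:vT}
v(T_\sigma)=2x(\hat y_\sigma)>0.
\end{equation}
This is clear when $S_\sigma=T_\sigma$. If $\sigma=\ph\rho$, then $\mathsf S_\sigma$ does not occur in $T_\rho$. By induction $v(T_\sigma)=\min\{2x(y_\sigma),2x(p\hat y_\rho)\}$, and $\hat y_\sigma=\max\{y_\sigma,p\hat y_\rho\}$ gives the claim.

We now reduce the rescaled matrix $G$ on $H_\sigma$ modulo the maximal ideal of $R$. By \eqref{eq:vT} and Lemma \ref{lem:weights}, for $j\ge2$ the entry of $X_j$ has valuation at least $6x(0)-2x(0)>0$. So only $(1+X_0)(1+X_1)$ matters.
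\begin{itemize}
\item If $\ph\rho=\sigma$, this product is unipotent with entry $\mathsf S_\sigma$. We put $B_\sigma=0$.
\item If $\ph\rho=\bar\sigma$, then $\sigma=\rho^*$, and $X_1$ is triangular on the side opposite to $X_0$. Its entry is a constant times $T_\rho^p$, of valuation
\[
2x(p\hat y_\rho)+2x(y_\sigma)=\frac{2(1-p\hat y_\rho-y_\sigma)}{p-1}\ge0.
\]
The reduction of this entry is therefore $B_\sigma^p$ for some $B_\sigma\in\Fb[\mathsf S]$.
\end{itemize}
For $\sigma=\nu^*$ we are in the second case, with $\rho=\ph^{L_\nu-1}\nu$. Here $p\hat y_\rho\ge p^{L_\nu}y_\nu=1-y_\sigma$, so the valuation is zero and $B_{\nu^*}\ne0$.

In both cases $J_\sigma$ and $\mathsf W_\sigma=\mathsf S_\sigma+\cdots$ lie in $R[[\mathsf S]]$, and their reductions are
\[
\bar J_\sigma=1+\mathsf S_\sigma B_\sigma^p,\qquad \bar{\mathsf W}_\sigma=\mathsf S_\sigma/\bar J_\sigma.
\]
The polynomials $\mathsf S_\sigma$ and $\bar J_\sigma$ have no common zero, and $\bar J_\sigma\,d\mathsf S_\sigma-\mathsf S_\sigma\,d\bar J_\sigma=d\mathsf S_\sigma$. Hence $\bar{\mathsf W}$ is an \'etale morphism
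\[
\mathbb A^{\Phi'}\longrightarrow(\mathbb P^1)^{\Phi'}.
\]

By \eqref{eq:vT}, the coefficients of $f_1$ as a series in $\mathsf S$ tend to zero. So there is a scalar $a$ such that $af_1$ is integral in $\mathsf S$ and reduces to a nonzero polynomial $\bar f_1$. By \eqref{eq:diag}, $a\tilde f_1$ lies in $R[[\mathsf W]]=R[[\mathsf S]]$, and its reduction $P\ne0$ satisfies
\begin{equation}\label{eq:red}
P(\bar{\mathsf W})^2=\bar f_1^{\,2}\prod_\sigma\bar J_\sigma^{\,2k_\sigma}.
\end{equation}

Suppose that $P$ is a polynomial. Since $B_{\nu^*}\ne0$, the polynomial $\bar J_{\nu^*}$ is not constant. Let $Z$ be a component of its zero set. An \'etale map has finite fibers, so $Z$ dominates the divisor $\mathsf W_{\nu^*}=\infty$. A nonzero polynomial has order at most $0$ along that divisor. Thus the left side of \eqref{eq:red} has order at most $0$ along $Z$. The right side has positive order, because all $k_\sigma$ are positive. This contradiction shows that $P$ has infinitely many terms.

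In other words, infinitely many coefficients of $a\tilde f_1$ in the variables $\mathsf W$ are units. By Legendre's formula, there is a constant $C$ such that
\begin{equation}\label{eq:equal}
(p-1)\,v(c(M))=\langle y,M\rangle-s(M)+C
\end{equation}
for infinitely many $M$, all of which agree with $M_0$ at the normal pairs. This is the first claim of (c).

For the second claim, let $\mathcal C$ be the set of $y\ge0$ such that $(p-1)v(c(M))\ge\langle y,M\rangle-o(|M|)$. It is convex and stable under decreasing coordinates. It contains $\PP$ by (b), since $s(M)=O(\log|M|)$. By (a), its elements vanish at the ordinary $\sigma$.

If $\mathcal C\ne\PP$, then $\mathcal C$ contains a rational $y'\notin\PP$ that is positive on $\Phi'$, because $\PP$ contains vectors positive on $\Phi'$. For some rational $\mu<1$, the vector $y=\mu y'$ lies in $\PP$ and gives equality in one of the inequalities \eqref{eq:facet}. On the set where \eqref{eq:equal} holds, we get $(1-\mu)\langle y',M\rangle\le o(|M|)$. This is impossible, since only the entries $M_{\sigma\sigma}$ with $\sigma\in\Phi'$ vary there. \qed

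\section{Consequences}\label{sec:end}
\subsection{Proof of Theorem \ref{main}}

Integrality is part of Theorem \ref{thm:formula}. Apply Theorem \ref{precise}(b) with a vector $y\in\PP$ that is positive on $\Phi'$. It shows that $c(M)\equiv0\pmod{p^e}$ as soon as one entry of $M$ at a non-ordinary pair is large. At ordinary pairs we use (a), noting that a unit of $\C_p$ has finite order modulo $p^e$. This proves (i).

The space $H^1(\bar A,\OO_{\bar A})=H/(\mathrm{Fil}+pH)$ has the basis $e_{\bar\sigma}$, $\sigma\in\Phi$. By \eqref{eq:F}, $F^j$ kills $e_{\bar\sigma}$ there exactly when $\sigma\in\Phi'$ and $j\ge L_\sigma$. So the $p$-rank is the number of ordinary elements of $\Phi$, and (ii) follows from (a) and (b).

If the $p$-rank is zero, then $L=\max L_\sigma$. The constant vector $y_\sigma=1/(p^L+1)$ lies in $\PP$ and gives equality in one of the inequalities \eqref{eq:facet}. For this vector $\langle y,M\rangle=2|M|/(p^L+1)$, so (b) and (c) give (iii). \qed

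\subsection{Proof of Corollary \ref{cor}}

Take $f=\theta$, $\tau=i$, $\OO=\Z[i]$ and $N=4$, so that every odd prime is allowed. Let $\varpi=\Gamma(1/4)^2/\sqrt{8\pi}$. The lattice $\varpi\Z[i]$ belongs to the curve $y^2=4x^3-4x$, which has good reduction at odd primes. Hence we may take $\Omega=1/\varpi$. Substituting $z=-\pi W/\varpi^2$ in \eqref{eq:romik}, and using $\theta(i)^2=\sqrt2\,\varpi/\pi$, we find
\[
c(2n)=(2\sqrt2\,i)^{1/2}\,2^{-n}d(n).
\]

If $p\equiv3\pmod4$, then $\PP=[0,1/(p+1)]$, and the inequality is Theorem \ref{precise}(b). Since $c(0)$ is a unit, we may take $a=1$ in the proof of (c). This gives $C=0$ in \eqref{eq:equal}.

If $p\equiv1\pmod4$, then (a) with $Q=p$ gives the congruence with multiplier $\mu^{p^{e-1}}$ for some unit $\mu$. The case $n=e=1$ shows that $\mu\equiv d(\frac{p+1}2)\pmod p$, and this determines $\mu^{p^{e-1}}$ modulo $p^e$. \qed

\medskip
\noindent\emph{Remark:} For $p=5$ the corollary gives $d(n+2)\equiv d(n)$ for $n\ge1$, which is Scherer's congruence because $d(1)=1$ and $d(2)=-1$. For $p\equiv3\pmod4$ it reads $v(d(n))\ge v((2n)!)-\lfloor 2n/(p+1)\rfloor$. If $2n=ap^2+r$ with $0\le r<p^2$, the right side is at least
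\[
2a+\Big\lfloor\frac rp\Big\rfloor+\Big\lfloor\frac ap\Big\rfloor-\Big\lfloor\frac{a+r}{p+1}\Big\rfloor\ge2a-1.
\]
This contains Scherer's vanishing statement.

\subsection{Closing remarks}

In higher genus, the behavior of $c(M)$ is no longer decided by supersingularity. For the Jacobian of $y^2=x^5+1$, the CM type is $\{1,2\}\subset(\Z/5)^\times$, and $\ph$ is multiplication by $p$. The rate in Theorem \ref{main} is $2/(p^2-1)$ for $p\equiv4\pmod5$ and $2/((p-1)(p^2+1))$ for $p\equiv2,3\pmod5$, although the reduction is supersingular in both cases. For $y^2=x^7+1$ and $p\equiv2,4\pmod7$, the slopes are $\frac13$ and $\frac23$. The reduction is not supersingular, and yet the coefficients of every form tend to zero.

We have not treated the finitely many primes dividing $2N\operatorname{disc}(\OO)$. In particular, we add nothing to the results of \cite{Scherer,KM} on $d(n)$ modulo powers of $2$.

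\end{document}
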